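# A short proof that the affine group of a complete Kähler manifold has index at most two in the c-projective group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Neusser proved that, on a complete connected Kähler manifold of complex dimension at least two, the complex affine transformations have index at most two in the c-projective group, unless the holomorphic sectional curvature is a positive constant. We give a short proof which covers every degree of mobility and quotes no rigidity theorem. In the critical case of mobility two, the problem reduces to an equation $c\circ f=\tau c$ for one positive function on an interval.

## 1. Introduction

Throughout, $(M,J,g)$ is a connected Kähler manifold of real dimension $2n\ge4$, with Levi-Civita connection $\nabla$. A regular curve $\gamma$ is *$J$-planar* if $\nabla_{\dot\gamma}\dot\gamma$ lies in the span of $\dot\gamma$ and $J\dot\gamma$. Let $\mathrm{CProj}$ be the group of biholomorphisms preserving $J$-planar curves, and $\mathrm{Aff}$ the subgroup preserving $\nabla$.

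**Theorem** (Matveev–Neusser [MN, Theorem 1.2]). *If $g$ is complete and its holomorphic sectional curvature is not a positive constant, then $\mathrm{Aff}$ has index at most $2$ in $\mathrm{CProj}$.*

A subgroup of index at most two contains every one-parameter subgroup. So the theorem contains the Yano–Obata conjecture, proved by Matveev and Rosemann [MR] for compact manifolds and by Calderbank, Eastwood, Matveev and Neusser [CEMN] for complete ones.

**The known proof.** The only earlier proof I know is that of [MN]. It is organised by the *degree of mobility*, the dimension of the solution space $\mathcal S$ of equation (1) below.

For $\dim\mathcal S\ge3$, it quotes [CEMN, Corollary 7.3], which builds on work of Fedorova, Kiosak, Matveev and Rosemann [FKMR] and of Tanno [Ta]. For $\dim\mathcal S=2$, it estimates the c-projective Weyl tensor along orbits and applies the nullity theorem [CEMN, Theorem 7.2]. This leaves a borderline case. There one proves that $M$ is compact, through a study of critical submanifolds and a foliation [MN, §3], and then estimates the Weyl tensor again.

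**What is new.** The statement is that of [MN]. The contribution is the proof.

1. Mobility two is settled by a one-variable argument (Section 5). It needs no Weyl tensor and no compactness theorem, and there is no borderline case.
2. The rigidity results that [MN] imports are replaced by short direct arguments (Sections 3 and 4). These two sections reprove known statements, so that no difficulty is left in a citation.

The only result of c-projective geometry that we assume is the Otsuki–Tashiro formula (2). Otherwise we use textbook Riemannian geometry and linear algebra. This includes two facts on a Killing field $K\not\equiv0$: it satisfies $\nabla_X(\nabla K)=R(X,K)$, and $\{K\ne0\}$ is open, dense and connected, because the zeros form submanifolds of codimension at least two [Ko].

**Borrowed ideas.** The action on a two-dimensional $\mathcal S$, the Möbius dynamics of eigenvalues and the sign of the determinant come from [Z, Ma, MN]. The extended system (5) and its projector solutions come from [FKMR]. The commutator identity in Section 4 adapts [BKM]. Using completeness through an ODE along geodesics follows [KM, CEMN]. The facts in Section 2 are known [DM, To, CMR], and we include their proofs.

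## 2. The mobility equation

Regard $TM$ as a complex vector bundle with $i=J$. Write
$$Y^*X=g(X,Y)+i\,g(X,JY)$$
for the Hermitian product, and $XY^*$ for the endomorphism $V\mapsto(Y^*V)X$. Traces, determinants, multiplicities and orthogonal complements are complex. Put $X\wedge Y=XY^*-YX^*$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature tensor of constant holomorphic sectional curvature $4$ is
$$R_0(X,Y)=X\wedge Y+(Y^*X-X^*Y)I .$$

Let $\mathcal S$ be the real vector space of Hermitian endomorphism fields $A$ satisfying
$$\nabla_XA=X\Lambda^*+\Lambda X^* \tag{1}$$
for some vector field $\Lambda$. It contains $I$. Taking traces gives $\Lambda=\frac12\operatorname{grad}\operatorname{tr}A$. Thus $A$ is parallel if and only if $\Lambda\equiv0$. We always write $H=\nabla\Lambda$ and $U=\{\Lambda\neq0\}$.

### The action of CProj

Two torsion-free complex connections have the same $J$-planar curves if and only if
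$$\tilde\nabla_XY=\nabla_XY+\theta(X)Y+\theta(Y)X \tag{2}$$
for a complex-linear $1$-form $\theta$ [OT].

Identify $XY^*$ with $X\otimes\bar Y$, and identify $A$ with the weighted tensor $\eta=Ag^{-1}\otimes\mathrm{vol}_g^{1/(n+1)}$. Then (1) says that $\nabla_X\eta=X\otimes\bar v+v\otimes\bar X$ for some $v$. This condition is unchanged by (2). Indeed, the term $\theta(X)Y$ contributes $2\operatorname{Re}\theta(X)\,\eta$, the weight contributes the negative of this, and the term $\theta(Y)X$ only changes $v$.

Hence pulling back $\eta$ by $\phi\in\mathrm{CProj}$ defines $T_\phi\in GL(\mathcal S)$. These maps preserve positive definiteness and semidefiniteness, and $T_{\phi\psi}=T_\psi T_\phi$. Put $A_\phi=T_\phi I>0$. Unwinding the identification gives
$$\phi^*g=(\det A_\phi)^{-1}g(A_\phi^{-1}\cdot,\cdot),\qquad T_\phi D=(\phi^*D)A_\phi\quad(D\in\mathcal S). \tag{3}$$
In particular, if $A_\phi$ is parallel, then $\phi$ is affine.

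### Three computations

**Lemma 1.** *For $A\in\mathcal S$, the endomorphism $H$ is Hermitian, and*
$$[R(X,Y),A]=[H,X\wedge Y]. \tag{4}$$
*Thus $i\Lambda$ is a Killing field. If $A$ is not parallel, then $U$ is open, dense and connected.*

*Proof.* The Ricci identity applied to (1) gives
$$[R(X,Y),A]=(HX)Y^*+Y(HX)^*-(HY)X^*-X(HY)^* .$$
Replace $(X,Y)$ by $(zX,zY)$ with $|z|=1$. The left side does not change, so the coefficient of $\bar z^2$ on the right vanishes. This says $(H_-X)Y^*=(H_-Y)X^*$, where $H_-$ is the antilinear part of $H$. Taking $X,Y$ complex-linearly independent gives $H_-=0$. Since $H$ is a Hessian, it is therefore Hermitian, and the display becomes (4). ∎

**Lemma 2.** *Let $A\in\mathcal S$, and suppose $H=\mu I-BA$ on an open set, with smooth real functions $\mu,B$. Put $Z=R-BR_0$ and $\omega=d\mu+B\,d\operatorname{tr}A$. Then*
$$[Z(X,Y),A]=0,\qquad Z(X,i\Lambda)=i\big(\omega(X)I-dB(X)A\big).$$

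*Proof.* The first identity is (4). For the second, the Killing identity gives
$$R(X,i\Lambda)=i\nabla_XH=i\big(d\mu(X)I-dB(X)A-B\nabla_XA\big),$$
while (1) gives $R_0(X,i\Lambda)=-i\big(\nabla_XA+(d\operatorname{tr}A)(X)I\big)$. ∎

**Lemma 3.** *Let $A\in\mathcal S$ and let $\gamma$ be a unit speed geodesic. In a parallel unitary frame with first vector $\dot\gamma$, write*
$$A=\begin{pmatrix}u&v^*\\ v&C\end{pmatrix},\qquad \Lambda=\begin{pmatrix}\ell\\ w\end{pmatrix}.$$
*Then $u'=2\operatorname{Re}\ell$, $v'=w$, and $C$ is constant. If $g$ is complete, the eigenvalues $\rho_1\le\dots\le\rho_n$ of $A$ satisfy $\rho_j(x)\le\rho_{j+1}(y)$ for all $x,y\in M$.*

*Proof.* The first claim is (1) with $X=\dot\gamma$. For the second, join $x$ to $y$ by a geodesic. By Cauchy interlacing, the $j$-th eigenvalue of $C$ is at least $\rho_j(x)$ and at most $\rho_{j+1}(y)$. ∎

### Plan of the proof

Call $A\in\mathcal S$ *special* if there are a function $\mu$ and a constant $B$ such that, on all of $M$,
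$$\nabla\Lambda=\mu I-BA,\qquad d\mu=-B\,d\operatorname{tr}A. \tag{5}$$
If $A$ is special, so is every constant linear combination of $A$ and $I$.

Let $\phi$ be non-affine. Section 3 shows that if $A_\phi$ is special, then the holomorphic sectional curvature is a positive constant. Sections 4 and 5 show that $A_\phi$ is special unless $\dim\mathcal S=2$ and $\det T_\phi<0$.

## 3. Special solutions force constant curvature

**Proposition A.** *Let $g$ be complete and $\phi\in\mathrm{CProj}\setminus\mathrm{Aff}$. If $A=A_\phi$ is special, then $B>0$ and $R=BR_0$.*

*Proof.* **Step 1: $B>0$.** Put $\sigma=\det A>0$. By (1), $\operatorname{grad}\log\sigma=2A^{-1}\Lambda\not\equiv0$. Choose a unit speed geodesic $\gamma:\mathbb R\to M$ along which $\sigma$ is not constant. In the notation of Lemma 3, (5) gives
$$u''=2(\mu-Bu),\qquad \mu'=-Bu',\qquad v''=-Bv .$$
Hence both $u$ and $v^*C^{-1}v$ solve $y'''=-4By'$. So does $\sigma=(u-v^*C^{-1}v)\det C$.

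Suppose $B\le0$. Then $\sigma(t)$ is a polynomial of degree at most two, or a linear combination of $1$ and $e^{\pm2\sqrt{-B}\,t}$. Being positive and nonconstant, it grows at least quadratically towards one end of $\gamma$. By (3) and Cramer's rule,
$$(\phi^*g)(\dot\gamma,\dot\gamma)=\sigma^{-2}\det C .$$
So that end has finite length for the complete metric $\phi^*g$, and it converges in $M$. This contradicts $\sigma\to\infty$.

Thus $B>0$. Rescaling $g$, we may assume $B=1$.

**Step 2: reduction to a projector.** On $TM\oplus\mathbb C$ put
$$\hat A=\begin{pmatrix}A&\Lambda\\ \Lambda^*&\mu\end{pmatrix},\qquad \hat X=\begin{pmatrix}0&X\\ -X^*&0\end{pmatrix}.$$
Equations (1) and (5) together say exactly that $\nabla_X\hat A=[\hat X,\hat A]$. Every real polynomial in $\hat A$ then satisfies this equation, and so has constant trace. Hence the eigenvalues of $\hat A$ are constant, and its spectral projectors satisfy the equation too.

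Since $\Lambda\not\equiv0$, one of these projectors has an off-diagonal block that is not identically zero. We no longer need $\phi$, so we replace $\hat A$ by this projector. Now $\hat A^2=\hat A$ reads
$$A^2+\Lambda\Lambda^*=A,\qquad A\Lambda=(1-\mu)\Lambda,\qquad|\Lambda|^2=\mu(1-\mu).$$
On $U$ we therefore have an orthogonal splitting $TM=\mathbb C\Lambda\oplus E_0\oplus E_1$, where $E_a=\ker(A-aI)$.

**Step 3: $Z=R-R_0$ vanishes.** By Lemma 2, $Z(X,i\Lambda)=0$ for all $X$, and so $Z(X,\Lambda)=Z(iX,i\Lambda)=0$. Differentiating this and using the second Bianchi identity gives
$$(\nabla_\Lambda Z)(X,Y)=-Z(HX,Y)-Z(X,HY). \tag{6}$$

Since $H\Lambda=(2\mu-1)\Lambda$, the integral curve $\gamma$ of $\Lambda/|\Lambda|$ through a given point of $U$ is a geodesic. Along it, $\mu'=-2\sqrt{\mu(1-\mu)}$. By completeness we may parametrise it by $0<t<\pi/2$, with
$$\mu=\cos^2t,\qquad \Lambda=\sin t\cos t\;\dot\gamma,$$
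and it extends to both endpoints.

The bundles $E_0,E_1$ are parallel along $\gamma$, because $C$ is constant in Lemma 3. Put $s_0=\sin t$ and $s_1=\cos t$. On $E_a$, the operator $H=\mu I-A$ is the scalar $|\Lambda|s_a'/s_a$. So for parallel fields $X\in E_a$ and $Y\in E_b$, equation (6) says that $s_as_bZ(X,Y)$ is parallel along $\gamma$. It tends to zero at an endpoint, so it vanishes.

Thus $Z=0$ on $U$, and by density on $M$. ∎

## 4. Mobility at least three

**Proposition B** (cf. [FKMR]). *If $\dim\mathcal S\ge3$, every non-parallel $A\in\mathcal S$ is special.*

*Proof.* Choose $\tilde A\in\mathcal S$, with associated $\tilde\Lambda$ and $\tilde H$, such that $I,A,\tilde A$ are linearly independent. Let $O$ be the open set of points at which their values are linearly independent.

**Step 1: $O$ is dense.** The field $A$ is not scalar on any open set, since $U$ is dense and $(\nabla_XA)\Lambda=|\Lambda|^2X$ for $X\perp\Lambda$. So if $O$ is not dense, there is a connected open set on which $A$ is nowhere scalar and $\tilde A=kA+lI$, with smooth functions $k,l$. Differentiating, and taking the part complex-linear in $X$, gives
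$$X(\tilde\Lambda-k\Lambda)^*=\partial k(X)A+\partial l(X)I .$$
For $0\ne X\in\ker\partial k$, the left side is a scalar of rank at most one. Hence $\tilde\Lambda=k\Lambda$. It follows that $\partial k=\partial l=0$, so $k$ and $l$ are constants.

The solution $\tilde A-kA-lI$ now vanishes on an open set. By Lemma 1 it is parallel, and hence zero. This is a contradiction.

**Step 2: on $O$, we have $H=\mu I-BA$ and $\tilde H=\tilde\mu I-B\tilde A$, with the same function $B$.** Fix $x\in O$ and let $\mathfrak g=\operatorname{End}_{\mathbb C}(T_xM)$. The elements $X\wedge Y$ span the skew-Hermitian endomorphisms, and
$$\operatorname{tr}\big(R(X,Y)(V\wedge W)\big)=2g(R(X,Y)V,W).$$
By the pair symmetry of $R$, the rule $X\wedge Y\mapsto R(X,Y)$ therefore extends to a complex-linear map $\mathcal R:\mathfrak g\to\mathfrak g$ which is symmetric for the trace form.

Equation (4) says $\operatorname{ad}_A\mathcal R=-\operatorname{ad}_H$. The transpose of the same equation for $\tilde A$ is $\mathcal R\operatorname{ad}_{\tilde A}=-\operatorname{ad}_{\tilde H}$. Hence
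$$\operatorname{ad}_A\operatorname{ad}_{\tilde H}=-\operatorname{ad}_A\mathcal R\operatorname{ad}_{\tilde A}=\operatorname{ad}_H\operatorname{ad}_{\tilde A}.$$
Identify $\mathfrak g\otimes\mathfrak g$ with $\operatorname{End}\mathfrak g$ by letting $P\otimes Q$ act as $S\mapsto PSQ$. Then
$$\operatorname{ad}_P\operatorname{ad}_Q=PQ\otimes I+I\otimes QP-P\otimes Q-Q\otimes P .$$
Taking trace-free parts (marked $^\circ$) in both factors gives $A^\circ\cdot\tilde H^\circ=H^\circ\cdot\tilde A^\circ$ in the symmetric algebra of $\mathfrak g$.

Since $A^\circ$ and $\tilde A^\circ$ are not proportional, unique factorisation gives $H^\circ=-BA^\circ$ and $\tilde H^\circ=-B\tilde A^\circ$ for some number $B$. As $A^\circ\neq0$ and $H^\circ$ are Hermitian, $B$ is real and depends smoothly on $x$. So do $\mu$ and $\tilde\mu$.

**Step 3: $dB=0$ and $\omega=0$ on $O$,** in the notation of Lemma 2. Split $T_xM$ orthogonally into minimal complex subspaces invariant under all the skew-Hermitian operators $Z(X,Y)$. The eigenspaces of $A$ are invariant, so there are at least two summands.

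Let $E$ be a summand, $X\in E$ and $V\in E^\perp$. Pair symmetry gives $Z(V,X)=0$. The first Bianchi identity then gives, for every $Y$,
$$Z(X,Y)V=-Z(Y,V)X\in E^\perp\cap E=0 .$$
Taking $Y=i\Lambda$ and using Lemma 2, we obtain
$$\big(\omega(X)I-dB(X)A\big)\big|_{E^\perp}=0\qquad(X\in E). \tag{7}$$

Suppose $dB(X)\ne0$ for some $X\in E$. Then $A$ is scalar on $E^\perp$. It therefore preserves $E$, and is scalar on $E$ by minimality. The same holds for $\tilde A$. But the operators that are scalar on both $E$ and $E^\perp$ form a two-dimensional space, contradicting $x\in O$. So $dB$ vanishes on every summand, and (7) gives $\omega=0$.

**Step 4: $B$ is a single constant.** Lemma 2 now gives $Z(\Lambda,i\Lambda)=0$ on $O$. So on $O\cap U$, the number $4B$ is the holomorphic sectional curvature of the line $\mathbb C\Lambda$. This curvature is a smooth function on the connected set $U$, and its differential vanishes on a dense subset. Hence it is constant.

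With this constant $B$, the field $H+BA$ is scalar on a dense set, hence equal to $\mu I$ everywhere, with $\mu$ smooth. The equation $\omega=0$ also extends by continuity. ∎

## 5. Mobility two

**Proposition C.** *Let $g$ be complete and $\dim\mathcal S=2$. If $\phi\in\mathrm{CProj}\setminus\mathrm{Aff}$ and $\det T_\phi>0$, then $A_\phi$ is special.*

*Proof.* **Step 1: the eigenvalues.** The positive semidefinite solutions form a closed convex cone in the plane $\mathcal S$. It contains no line, and it contains the independent elements $I$ and $A_\phi$. So it is a sector with two edges.

The map $T_\phi$ preserves the sector. Since $\det T_\phi>0$, it preserves each edge. The element $I$ is not an eigenvector, so it is a sum $D+(I-D)$ of nonzero elements of the two edges. Thus $0\le D\le I$ and
$$T_\phi D=\alpha D,\qquad A_\phi=\alpha D+\beta(I-D),$$
with $\alpha,\beta>0$. As $A_\phi$ is not parallel, $\alpha\ne\beta$ and $D$ is not parallel. It suffices to show that $D$ is special. From now on $\Lambda$, $H$ and $U$ refer to $D$.

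By (3), $\phi^*D=f(D)$, where
$$f(s)=\frac{\alpha s}{\alpha s+\beta(1-s)} .$$
This is an increasing diffeomorphism of $[0,1]$, and each of its two-sided orbits in $(0,1)$ accumulates at both $0$ and $1$. The ordered eigenvalues of $D$ satisfy $\rho_j\circ\phi=f\circ\rho_j$.

Since $\operatorname{tr}D$ is not constant, some $\rho=\rho_j$ takes a value in $(0,1)$. Then $\inf\rho=0$ and $\sup\rho=1$. By Lemma 3, the eigenvalues before $\rho$ are identically $0$, and those after it are identically $1$. Let there be $q$ of the former and $p$ of the latter. Then $\rho=\operatorname{tr}D-p$ is smooth and $\Lambda=\frac12\operatorname{grad}\rho$. The set $U=\{d\rho\ne0\}$ is $\phi$-invariant, and $0<\rho<1$ on it.

**Step 2: reduction to one function.** Define on $U$
$$c=\frac{|\Lambda|^2}{\rho(1-\rho)}>0 .$$
Differentiating $\operatorname{tr}D^2=\rho^2+p$ by means of (1) gives $D\Lambda=\rho\Lambda$. Differentiating again gives
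$$(\rho I-D)H=|\Lambda|^2I-\Lambda\Lambda^* .$$
On $U$ the kernel of $\rho I-D$ is $\mathbb C\Lambda$. Since $H$ is Hermitian, it follows that $H\Lambda=h\Lambda$ with $h$ real, and that $H$ preserves $\Lambda^\perp$. On $\Lambda^\perp$, the only possible eigenvalues of $D$ are $0$ and $1$, so
$$H=|\Lambda|^2(\rho I-D)^{-1}=c(1-\rho)I-cD\qquad\text{on }\Lambda^\perp. \tag{8}$$
Also $\operatorname{grad}|\Lambda|^2=2H\Lambda$, that is,
$$d|\Lambda|^2=h\,d\rho . \tag{9}$$

Suppose $c$ is constant. Then (9) gives $h=c(1-2\rho)$, so $H=c(1-\rho)I-cD$ holds on $\mathbb C\Lambda$ as well. By density it holds on $M$. This is (5) with $B=c$ and $\mu=c(1-\rho)$. So it remains to show that $c$ is constant.

**Step 3: $c$ is a function of $\rho$.** Since $H\Lambda=h\Lambda$, the integral curves of $N=\Lambda/|\Lambda|$ are geodesics. By completeness, each continues for as long as the geodesic stays in $U$. We claim that the restriction $r(t)$ of $\rho$ to a maximal integral curve is the same function for all such curves, up to a translation of $t$.

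Let $x(s)$, $0\le s\le1$, be a smooth path in a level set of $\rho|_U$, and put $\Gamma(s,t)=\exp(tN_{x(s)})$. Let $\Delta$ be the largest open interval about $0$ with $\Gamma([0,1]\times\Delta)\subset U$. For $t\in\Delta$ we have $\partial_t\Gamma=N$, and Gauss's lemma gives $g(\partial_s\Gamma,N)=0$. So $\rho\circ\Gamma$ is independent of $s$, and by (9) so is $|\Lambda|\circ\Gamma$.

At a finite endpoint of $\Delta$, the field $\Lambda$ vanishes for one value of $s$, and hence for all. Thus the maximal integral curves through the points $x(s)$ all have domain $\Delta$ and the same function $r$.

Every point near a given point of $U$ is reached from it by moving first in a level set and then along $N$. So $r$, up to translation, is locally independent of the point. Since $U$ is connected, the claim follows.

As $r'=2|\Lambda|>0$, we may now write $c=c(\rho)$, a smooth function on the range $\rho(U)$ of $r$. This range is a nonempty interval invariant under $f$ and $f^{-1}$, so it is $(0,1)$.

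**Step 4: the functional equation.** Put $a=\alpha\rho+\beta(1-\rho)$. Then $A_\phi\Lambda=a\Lambda$ and $\det A_\phi=\alpha^p\beta^qa$. By (3),
$$|d\rho|_g^2\circ\phi=|d(f\circ\rho)|^2_{\phi^*g}=f'(\rho)^2\,\alpha^p\beta^qa^2\,|d\rho|_g^2 .$$
Moreover $f'(\rho)=\alpha\beta/a^2$ and $f(\rho)(1-f(\rho))=f'(\rho)\rho(1-\rho)$. Therefore
$$c(f(s))=\tau\,c(s)\quad(0<s<1),\qquad \tau=\alpha^{p+1}\beta^{q+1}. \tag{10}$$

**Step 5: $c$ is constant.** Replacing $\phi$ by $\phi^{-1}$ inverts $\alpha$, $\beta$ and $\tau$. Replacing $D$ by $I-D$ exchanges $\alpha$ and $\beta$ and preserves $\tau$. Neither operation changes $c$ as a function on $U$. So we may assume $\tau\ge1$ and $\alpha<\beta$. Then $f^k(s)$ decreases to $0$ for every $s\in(0,1)$.

The intervals $f^k([f(\frac12),\frac12])$, $k\ge0$, cover $(0,\frac12]$. So by (10), $c$ has a positive lower bound on $(0,\frac12]$. Along an integral curve of $N$,
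$$(\sqrt r\,)'=\sqrt{c(r)(1-r)} ,$$
which is therefore bounded away from zero while $r\le\frac12$. Hence, going backwards, $r$ tends to $0$ in finite time, say as $t\downarrow0$.

By completeness the geodesic extends through $t=0$. So $r$ extends smoothly, with a minimum $r(0)=0$. By l'Hôpital's rule,
$$c_0:=\lim_{s\downarrow0}c(s)=\lim_{t\downarrow0}\frac{r'(t)^2}{4r(t)(1-r(t))}=\frac{r''(0)}2$$
exists and is finite. Now (10) gives
$$\tau^kc(s)=c(f^k(s))\longrightarrow c_0\qquad(k\to\infty)$$
for every $s\in(0,1)$. Since $\tau\ge1$ and $c(s)>0$, this forces $\tau=1$ and $c(s)=c_0$. ∎

## 6. Proof of the theorem

We may assume that there is a non-affine $\phi\in\mathrm{CProj}$. Then $A_\phi$ is not parallel, so $\dim\mathcal S\ge2$.

By Proposition A and the hypothesis on the curvature, $A_\phi$ is not special for any non-affine $\phi$. Proposition B therefore gives $\dim\mathcal S=2$. Proposition C then gives $\det T_\phi<0$ for every non-affine $\phi$. So $\mathrm{Aff}$ contains the kernel of the homomorphism
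$$\mathrm{CProj}\to\{\pm1\},\qquad\phi\mapsto\operatorname{sign}\det T_\phi ,$$
and has index at most two. ∎

## References

[BKM] A. V. Bolsinov, V. Kiosak, V. S. Matveev, *A Fubini theorem for pseudo-Riemannian geodesically equivalent metrics*, J. London Math. Soc. 80 (2009); arXiv:0806.2632.

[CEMN] D. M. J. Calderbank, M. G. Eastwood, V. S. Matveev, K. Neusser, *C-projective geometry*, Mem. Amer. Math. Soc. 267 (2020), no. 1299; arXiv:1512.04516.

[CMR] D. M. J. Calderbank, V. S. Matveev, S. Rosemann, *Curvature and the c-projective mobility of Kähler metrics with hamiltonian 2-forms*, Compos. Math. 152 (2016); arXiv:1501.04841.

[DM] V. V. Domashev, J. Mikeš, *Theory of holomorphically projective mappings of Kählerian spaces*, Math. Notes 23 (1978).

[FKMR] A. Fedorova, V. Kiosak, V. S. Matveev, S. Rosemann, *The only Kähler manifold with degree of mobility at least 3 is $(\mathbb CP(n),g_{\text{Fubini–Study}})$*, Proc. London Math. Soc. 105 (2012); arXiv:1009.5530.

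[KM] V. Kiosak, V. S. Matveev, *Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two*, Comm. Math. Phys. 297 (2010); arXiv:0810.0994.

[Ko] S. Kobayashi, *Fixed points of isometries*, Nagoya Math. J. 13 (1958).

[Ma] V. S. Matveev, *Projectively invariant objects and the index of the group of affine transformations in the group of projective transformations*, arXiv:1604.01238.

[MN] V. S. Matveev, K. Neusser, *On the groups of c-projective transformations of complete Kähler manifolds*, Ann. Global Anal. Geom. 54 (2018); arXiv:1705.11138.

[MR] V. S. Matveev, S. Rosemann, *Proof of the Yano–Obata conjecture for h-projective transformations*, J. Differential Geom. 92 (2012); arXiv:1103.5613.

[OT] T. Otsuki, Y. Tashiro, *On curves in Kaehlerian spaces*, Math. J. Okayama Univ. 4 (1954).

[Ta] S. Tanno, *Some differential equations on Riemannian manifolds*, J. Math. Soc. Japan 30 (1978).

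[To] P. Topalov, *Geodesic compatibility and integrability of geodesic flows*, J. Math. Phys. 44 (2003).

[Z] A. Zeghib, *On discrete projective transformation groups of Riemannian manifolds*, Adv. Math. 297 (2016); arXiv:1304.6812.
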